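\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\NHilb}{\operatorname{NHilb}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\red}{\mathrm{red}}

\title[The tautological 2-form and Hilbert schemes of local surfaces]{The tautological 2-form and the d-critical locus structure on Hilbert schemes of local rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Katz and Shi constructed an oriented d-critical locus structure on the Hilbert scheme of points of local $\PP^2$ and local $\FF_m$, and identified its motivic Donaldson-Thomas invariant with the class defined by Behrend, Bryan and Szendr\H{o}i. We give a short proof of these results which computes no change of coordinates and uses no derived geometry. It applies to every smooth projective rational surface.
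\end{abstract}

\maketitle

\section{Introduction}

Motivic Donaldson-Thomas (DT) theory refines the virtual count of sheaves on a Calabi-Yau threefold to a class in a Grothendieck ring of varieties. For Hilbert schemes of points there are two ways to produce such a class. Behrend, Bryan and Szendr\H{o}i \cite{BBS13} take the motivic vanishing cycle of the function $W=\tr([X,Y]Z)$, whose critical locus is $\Hilb^n(\C^3)$, and pass to other threefolds by a cut-and-paste definition. Bussi, Joyce and Meinhardt \cite{BJM19} attach a motive to any scheme carrying a d-critical locus structure and an orientation in the sense of \cite{Joy15}.

Katz and Shi \cite[Theorems 3.3 and 5.3]{KS20} reconciled the two for the total space $\omega_S$ of the canonical bundle of $S=\PP^2$ or $\FF_m$. They glue copies of $W$ by writing out the toric transition functions, running an induction on the self-intersection number of an invariant curve, and then treating the non-toric charts case by case. They compare the motives on each stratum of the Hilbert-Chow morphism, using classes equivariant for symmetric groups. Later work \cite{KS22,RS21} obtains the same critical charts from the $-1$-shifted symplectic structure on a derived moduli stack.

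This paper gives a simpler proof of the results of \cite{KS20}, for all smooth projective rational surfaces at once. It rests on two observations. The first is that, modulo the square of the ideal of the Hilbert scheme, $\tr([X,Y]Z)$ depends only on the $2$-form $z\,dx\wedge dy$. In every chart this is the tautological $2$-form of $\omega_S$, so the charts glue (Theorem~\ref{thm:dcrit}). The second is that the action of $\C^*$ on the fibers of $\omega_S$ reduces the motivic invariant to the class of an ordinary variety, namely $\LL^{-n/2}[\Hilb^n(\omega_S)^{\C^*}]$. The agreement with \cite{BBS13} then follows formally (Theorem~\ref{thm:main}), without factoring vanishing cycles over the strata.

Both observations have antecedents. That traces of almost commuting operators define functionals on differential forms goes back to Helton and Howe \cite{HH75}, and is a basic construction of cyclic homology \cite{Con85,Qui89}. The d-critical structure of a shifted cotangent stack likewise comes from a tautological form; see \cite{Kin22}. The cancellation in Lemma~\ref{lem:count} is the dimensional reduction of \cite{BBS13}, carried out here on Bia{\l}ynicki-Birula strata. The orientation is the one chosen in \cite{KS20} following \cite{Dav}.

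\subsection{Outline of the paper}
Section 2 states the results we quote. The d-critical locus structure is constructed in Section 3 and oriented in Section 4. Section 5 computes its motivic invariant.

\subsection{Notations}
We work with separated schemes of finite type over $\C$. Unless stated otherwise, $S$ is a smooth projective rational surface. We write $\pi:\omega_S\to S$ for the projection, $\theta$ for the tautological $2$-form on $\omega_S$, and $\Omega=d\theta$. The pushforward to a point of a motive over a scheme $R$ is denoted by $\int_R$.

\section{Background}

\subsection{D-critical loci and motivic DT invariants}

Every scheme $H$ carries a sheaf $\mathcal S_H$ with the following properties \cite[Theorem 2.1]{Joy15}.
\begin{itemize}
\item[(S1)] If $R\subset H$ is open and $i:R\hookrightarrow M$ is a closed embedding in a smooth scheme, with ideal $I$, then $\mathcal S_H|_R$ is identified with the kernel of $d:O_M/I^2\to\Omega^1_M/I\Omega^1_M$.
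\item[(S2)] Let $i':R'\hookrightarrow M'$ be another such embedding with $R\subset R'$, and let $\Phi:M\to M'$ be any morphism with $\Phi\circ i=i'|_R$. Then a section represented by $f'$ on $M'$ is represented by $f'\circ\Phi$ on $M$.
\end{itemize}
The sections vanishing on $H^\red$ form a subsheaf $\mathcal S^0_H$. Given $s\in H^0(\mathcal S^0_H)$, a \emph{critical chart} $(R,M,f,i)$ is an embedding as in (S1) together with a function $f$ on $M$ which represents $s|_R$ and has critical scheme $i(R)$. The pair $(H,s)$ is a \emph{d-critical locus} if its critical charts cover $H$.

A d-critical locus has a canonical line bundle $K_{H,s}$ on $H^\red$, equipped with an isomorphism
\begin{equation}\label{eq:iota}
K_{H,s}|_{R^\red}\simeq K_M^{\otimes2}|_{R^\red}
\end{equation}
for each critical chart \cite[Theorem 2.28]{Joy15}. We only need that these data are natural under open restriction and under isomorphisms of d-critical loci. If $R\subset H$ is smooth and open, then $\mathcal S^0_H|_R=0$ by (S1). Hence $(R,R,0,\mathrm{id})$ is a critical chart and $K_{H,s}|_R=K_R^{\otimes 2}$. An \emph{orientation} is a line bundle $L$ on $H^\red$ with an isomorphism $K_{H,s}\simeq L^{\otimes2}$.

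For a function $f$ on a smooth variety, let $\psi_f$ be the motivic nearby cycle of Denef and Loeser, and put $\phi_f=[f^{-1}(0)]-\psi_f$. This relative motive is supported on the critical locus and commutes with open restriction. Let $\overline{\mathcal M}^{\hat\mu}_H$ be the ring of monodromic motives over $H$ of \cite{BJM19}. We use the same symbol for an element of $\mathcal M=K_0(\mathrm{Var}_\C)[\LL^{-1/2}]$ and for its image in $\overline{\mathcal M}^{\hat\mu}_\C$.

\begin{theorem}[{\cite[Theorem 5.10]{BJM19}}]\label{thm:BJM}
On an oriented d-critical locus there is a unique motive $MF_{H,s}\in\overline{\mathcal M}^{\hat\mu}_H$ whose restriction to each critical chart $(R,M,f,i)$ is
\[
\LL^{-\dim M/2}\odot i^*\phi_f\odot\Upsilon(Q).
\]
Here $Q$ is the principal $\mathbb Z_2$-bundle of local isomorphisms $L|_{R^\red}\simeq K_M|_{R^\red}$ with square \eqref{eq:iota}, and $\Upsilon(Q)$ is a motive which equals $1$ when $Q$ is trivial.
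\end{theorem}

We also use two general facts about torus actions.

\begin{theorem}\label{thm:torus}
Let $M$ be a smooth quasi-projective variety with a linearized $\C^*$-action such that $\lim_{\lambda\to0}\lambda\cdot p$ exists for all $p\in M$.

(i) \cite[Section 4]{BB73} For each component $F$ of $M^{\C^*}$, the points whose limit lies in $F$ form a locally closed subvariety. Zariski locally on $F$ it is equivariantly isomorphic to $F\times T^+$, where $T^+$ is the positive weight part of the tangent space of $M$ at a point of $F$.

(ii) \cite[Section 2.7 and Theorem B.1]{BBS13} If $f$ is a regular function with $f(\lambda\cdot p)=\lambda f(p)$, then $\int\phi_f=[f^{-1}(0)]-[f^{-1}(1)]$.
\end{theorem}

In \cite{BBS13}, part (ii) is first stated for compact $M^{\C^*}$. The paragraph after the statement in Section 2.7 removes this assumption, since the proof uses only the existence of limits.

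\subsection{The Hilbert scheme $\Hilb^n(\C^3)$}

Let $N=\NHilb^n(\C^3)$ be the quotient by the free action of $GL_n$ of the set of $(X,Y,Z,v)\in\End(\C^n)^3\times\C^n$ such that $v$ generates $\C^n$ under $X,Y,Z$. It is smooth of dimension $2n^2+n$. Being a GIT quotient, it is projective over the affine quotient of $\End(\C^n)^3\times\C^n$. Its tautological rank $n$ bundle $E$ fits into an exact sequence
\begin{equation}\label{eq:tangent}
0\to\End E\to(\End E)^{\oplus3}\oplus E\to T_N\to0,
\end{equation}
which gives an isomorphism $K_N\simeq\det E^*$, fixed from now on.

For a length $n$ subscheme $\xi\subset\C^3$, the coordinates $x,y,z$ act on $H^0(O_\xi)$ with cyclic vector $1$. This defines an embedding $i:\Hilb^n(\C^3)\hookrightarrow N$. Its image is the scheme where $X,Y,Z$ commute, which is the critical scheme of
\[
W=\tr([X,Y]Z)
\]
by \cite[Proposition 3.1]{BBS13}. Note that $W$ vanishes there.

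The ring $\mathcal M$ has a power structure $A(t)^a$, defined for $A\in1+t\mathcal M[[t]]$ and $a\in\mathcal M$. It satisfies the usual laws of exponents, in particular $(A^a)^b=A^{ab}$, and it commutes with the substitution $t\mapsto-\LL^{-1/2}t$ \cite[Section 2.5]{BBS13}. For a smooth quasi-projective threefold $V$, let $[\Hilb^n(V)]_{\mathrm{vir}}\in\mathcal M$ be the class of \cite[Definition 4.1]{BBS13}. By \cite[Proposition 3.6, Theorems B.1 and 4.3]{BBS13},
\begin{gather}
[\Hilb^n(\C^3)]_{\mathrm{vir}}=\LL^{-\dim N/2}\left([W^{-1}(0)]-[W^{-1}(1)]\right),\label{eq:C3}\\
\sum_{n\ge0}[\Hilb^n(V)]_{\mathrm{vir}}(-t)^n=P(t)^{[V]},\label{eq:BBS}
\end{gather}
where $P(t)$ does not depend on $V$. Its value,
\[
P(t)=\prod_{m\ge1}\prod_{k=0}^{m-1}\left(1-\LL^{k-1-m/2}(-t)^m\right)^{-1},
\]
is needed only for Corollary~\ref{cor:formula}.

\section{D-critical locus structure on $\Hilb^n(\omega_S)$}

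We start with the open sets which will provide the charts.

\begin{lemma}\label{lem:cover}
Every finite subset $\Sigma\subset S$ lies in an open subset isomorphic to $\C^2$.
\end{lemma}

\begin{proof}
From $\PP^2$, remove a line missing $\Sigma$. From $\FF_m$, remove a fiber missing $\Sigma$, which leaves $\C\times\PP^1$, and then a curve $\C\times\{c\}$ missing $\Sigma$. Any other $S$ is obtained from one of these by blowing up points. For one blowup, choose by induction a copy of $\C^2$ containing the center and the image of $\Sigma$. Its preimage is the total space of $O_{\PP^1}(-1)$, from which we remove a fiber missing $\Sigma$.
\end{proof}

Let $\alpha$ range over the open subsets $U_\alpha\subset S$ equipped with an isomorphism $(x,y):U_\alpha\to\C^2$. On $V_\alpha=\pi^{-1}(U_\alpha)$, let $z$ be the fiber coordinate determined by $dx\wedge dy$. Then $(x,y,z)$ identifies $V_\alpha$ with $\C^3$, and by the definition of the tautological form,
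\begin{equation}\label{eq:theta}
\theta|_{V_\alpha}=z\,dx\wedge dy,\qquad\Omega|_{V_\alpha}=dx\wedge dy\wedge dz.
\end{equation}
From now on $H=\Hilb^n(\omega_S)$. The open subsets $R_\alpha=\Hilb^n(V_\alpha)$ cover $H$ by Lemma~\ref{lem:cover}, and the coordinates give embeddings $i_\alpha:R_\alpha\hookrightarrow N$. The next lemma compares them.

\begin{lemma}\label{lem:trace}
Let $A$ and $B$ be commutative $\C$-algebras, $I\subset B$ an ideal, and $\rho:A\to\mathrm{Mat}_n(B/I)$ an algebra homomorphism. There is a $\C$-linear map $\tau:\Omega^2_A\to B/I^2$ such that
\[
\tau(a\,db\wedge dc)=\tr\big(\tilde a[\tilde b,\tilde c]\big)\bmod I^2
\]
for all $a,b,c\in A$ and all lifts $\tilde a,\tilde b,\tilde c\in\mathrm{Mat}_n(B)$ of $\rho(a),\rho(b),\rho(c)$.
\end{lemma}

\begin{proof}
Since $A$ is commutative, $[\tilde b,\tilde c]$ has entries in $I$. So the right hand side does not depend on the lift $\tilde a$. By cyclicity of the trace it is alternating in the three matrices, so it does not depend on the other lifts either. It is therefore an alternating trilinear function $T(a,b,c)$ on $A$. Products of lifts are lifts of products, so
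\[
T(a,b,c_1c_2)=\tr\big(\tilde a\tilde c_1[\tilde b,\tilde c_2]+\tilde a[\tilde b,\tilde c_1]\tilde c_2\big)=T(ac_1,b,c_2)+T(ac_2,b,c_1).
\]
These Leibniz relations are the relations which define $\Omega^2_A$ as a quotient of $A\otimes_\C\Lambda^2_\C A$.
\end{proof}

\begin{theorem}\label{thm:dcrit}
There is a unique d-critical locus structure $s$ on $\Hilb^n(\omega_S)$ for which every $(R_\alpha,N,W,i_\alpha)$ is a critical chart. In particular, $s$ involves no choices, and $\Hilb^n(\omega_S)$ is covered by critical charts isomorphic to $(\Hilb^n(\C^3),\NHilb^n(\C^3),W,i)$.
\end{theorem}

\begin{proof}
Through $i_\alpha$, the function $W$ represents a section $s_\alpha$ of $\mathcal S^0_H$ on $R_\alpha$. We must show that $s_\alpha=s_\beta$ near any point $p\in R_\alpha\cap R_\beta$. Write $(x,y,z)$ and $(x',y',z')$ for the two coordinate systems. The intersection $V_\alpha\cap V_\beta$ is affine, say $\operatorname{Spec}A$, and $R_\alpha\cap R_\beta=\Hilb^n(\operatorname{Spec}A)$.

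View $R_\alpha$ inside $N$. Choose an affine neighborhood $M=\operatorname{Spec}B\subset N$ of $p$ on which $E$ is trivial and such that $M\cap R_\alpha=\operatorname{Spec}B/I$ lies in $R_\beta$. Multiplication on the universal subscheme gives a homomorphism $\rho:A\to\mathrm{Mat}_n(B/I)$, and the universal matrices $X,Y,Z$ lift $\rho(x),\rho(y),\rho(z)$.

Choose any lifts $X',Y',Z'$ of $\rho(x'),\rho(y'),\rho(z')$. The universal vector $v$ is cyclic for them at $p$, hence on all of $M$ after shrinking. So $(X',Y',Z',v)$ defines a morphism $\Phi:M\to N$ with $\Phi\circ i_\alpha=i_\beta$ on $M\cap R_\alpha$. By (S2), $s_\beta$ is represented on $M$ by $W\circ\Phi$. Lemma~\ref{lem:trace} and \eqref{eq:theta} now give, in $B/I^2$,
\[
W\circ\Phi=\tau(z'\,dx'\wedge dy')=\tau(\theta)=\tau(z\,dx\wedge dy)=W.\qedhere
\]
\end{proof}

\smallskip\noindent
{\bf Remark.} The map $\tau$ kills exact forms, since commutators are traceless. On any open subset $V\simeq\C^3$ of $\omega_S$ with $\Omega|_V=dx\wedge dy\wedge dz$, the form $\theta-z\,dx\wedge dy$ is closed, hence exact. The proof above therefore shows that $V$ also gives a critical chart for $s$. The charts of \cite{KS20} are of this kind: their volume form is a constant multiple of $\Omega$, and the constant is absorbed by scaling the fibers. So $s$ is the structure constructed there.

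\section{Orientation on $(\Hilb^n(\omega_S),s)$}

Let $\mathcal E$ be the tautological bundle on $H$, with fiber $H^0(O_\xi)$ at $\xi$, and put $L=\det\mathcal E^*|_{H^\red}$. Since $i_\alpha^*E=\mathcal E|_{R_\alpha}$, we obtain from \eqref{eq:iota} and $K_N\simeq\det E^*$ isomorphisms
\[
\kappa_\alpha:K_{H,s}|_{R_\alpha^\red}\simeq K_N^{\otimes2}|_{R_\alpha^\red}\simeq L^{\otimes2}|_{R_\alpha^\red}.
\]

\begin{proposition}\label{prop:orientation}
The $\kappa_\alpha$ glue to an orientation $K_{H,s}\simeq L^{\otimes2}$.
\end{proposition}

\begin{proof}
We first compare them at reduced subschemes. Let $C(V)\subset V^n$ denote the space of $n$ distinct ordered points of $V$. The map $r:C(\omega_S)\to H$ is \'etale onto the smooth open set of reduced subschemes. So $r^*K_{H,s}=K_{C(\omega_S)}^{\otimes2}$ is trivialized by $(\Omega^{\boxtimes n})^{\otimes2}$, and $r^*L$ is trivialized by $r^*\mathcal E=O^{\oplus n}$. In these trivializations $r^*\kappa_\alpha$ is an invertible function on $C(V_\alpha)\simeq C(\C^3)$. It is constant, because the diagonals have codimension $3$ in $\C^{3n}$. The constant does not depend on $\alpha$, because by \eqref{eq:theta} the coordinates identify the chart and both trivializations with the standard ones for $\C^3$.

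Put $V=V_\alpha\cap V_\beta$. We have shown that the function $u=\kappa_\alpha/\kappa_\beta$ on $\Hilb^n(V)^\red$ equals $1$ at reduced subschemes. The Hilbert-Chow morphism $\Hilb^n(V)^\red\to\operatorname{Sym}^nV$ is proper. Its fibers are products of punctual Hilbert schemes, which are connected \cite[Section 2]{Fog68}, so $u$ is constant on each fiber. The image of $\{u=1\}$ in $\operatorname{Sym}^nV$ is closed and dense, so $\{u=1\}$ meets every fiber. Hence $u=1$.
\end{proof}

For this orientation, the isomorphism $K_N\simeq\det E^*$ gives a section of the bundle $Q$ of Theorem~\ref{thm:BJM} over each $R_\alpha$. Therefore
\begin{equation}\label{eq:local}
MF_{H,s}|_{R_\alpha}=\LL^{-n^2-n/2}\odot i_\alpha^*\phi_W.
\end{equation}

\section{Motivic DT invariants for $\Hilb^n(\omega_S)$}

Let $\C^*$ act on $H$ by scaling the fibers of $\omega_S$, and on $N$ by $\lambda\cdot(X,Y,Z,v)=(X,Y,\lambda Z,v)$. The embeddings $i_\alpha$ are equivariant and $W$ has weight one. Limits as $\lambda\to0$ exist in the affine quotient, where they are given by setting $Z=0$. Since $N$ is projective over that quotient, they exist in $N$.

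Every affine open subset $U\subset\C^2$ has the form $\{\sum g_{jk}x^jy^k\ne0\}$. Choose such an equation and put
\[
N_U=\Big\{\det\Big(\sum g_{jk}X^jY^k\Big)\ne0\Big\}\subset N,\qquad W_U=W|_{N_U}.
\]
The critical locus of $W_U$ is $\Hilb^n(U\times\C)$. The determinant is $\C^*$-invariant, so $N_U$ contains the limits of its points, and Theorem~\ref{thm:torus} applies to it.

\begin{lemma}\label{lem:count}
In $K_0(\mathrm{Var}_\C)$ we have $[W_U^{-1}(0)]-[W_U^{-1}(1)]=\LL^{n^2}\,[\Hilb^n(U\times\C)^{\C^*}]$.
\end{lemma}

\begin{proof}
Let $p=(X,Y,Z,v)$ be a fixed point of $N_U$. There is a one-parameter subgroup $h$ of $GL_n$ with $h(\lambda)\cdot(X,Y,\lambda Z,v)=(X,Y,Z,v)$. If $w$ is a word in $X,Y,Z$ containing $Z$ exactly $k$ times, then $h(\lambda)wv=\lambda^{-k}wv$. These vectors span $\C^n$, so the character $\chi(q)$ of $h$ has no positive powers of $q$. By \eqref{eq:tangent}, the character of $T_pN$ is
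\[
(1+q)\chi(q)\chi(q^{-1})+\chi(q).
\]
The first summand has dimension $2n^2$ and is symmetric under $q^j\leftrightarrow q^{1-j}$. Hence $\dim T^+=n^2$ at every fixed point.

By Theorem~\ref{thm:torus}(i), $N_U$ is a finite disjoint union of invariant locally closed pieces $F\times T^+$, where the bases $F$ partition the fixed locus. All weights of $T^+$ are positive and $W$ has weight one. So $W$ restricts on $\{p\}\times T^+$ to a linear form $\ell_p$, namely $dW_p|_{T^+}$. Since $dW_p$ kills all tangent vectors of weight other than one, $\ell_p=0$ exactly when $p$ is a critical point.

Over the locus where $\ell_p\ne0$, the sets $W=0$ and $W=1$ are both Zariski locally trivial $\C^{n^2-1}$-bundles, and their classes cancel. Over the locus where $\ell_p=0$, the first has fiber $\C^{n^2}$ and the second is empty.
\end{proof}

\begin{theorem}\label{thm:main}
For the d-critical locus $(\Hilb^n(\omega_S),s)$ with the orientation $\det\mathcal E^*$, we have
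\[
\int_HMF_{H,s}=\LL^{-n/2}\,[\Hilb^n(\omega_S)^{\C^*}]=[\Hilb^n(\omega_S)]_{\mathrm{vir}}
\]
in $\overline{\mathcal M}^{\hat\mu}_\C$.
\end{theorem}

\begin{proof}
Cover $H$ by finitely many of the $R_\alpha$. Any intersection $R$ of members of this cover is $\Hilb^n(U\times\C)$ for an affine open subset $U$ of some $U_\alpha\simeq\C^2$. By \eqref{eq:local}, Theorem~\ref{thm:torus}(ii) and Lemma~\ref{lem:count},
\[
\int_RMF_{H,s}=\LL^{-n^2-n/2}\left([W_U^{-1}(0)]-[W_U^{-1}(1)]\right)=\LL^{-n/2}[R^{\C^*}].
\]
The first equality of the theorem follows by inclusion-exclusion.

For the second, let $S$ be any smooth quasi-projective surface. A $\C^*$-invariant ideal of $\pi_*O_{\omega_S}=\bigoplus_{k\ge0}K_S^{-k}$ has the form $\bigoplus I_kK_S^{-k}$ for a chain of ideals $I_0\subset I_1\subset\cdots$ of $O_S$. Thus $\Hilb^n(\omega_S)^{\C^*}$ is the disjoint union of the nested Hilbert schemes of $S$ whose lengths add up to $n$. A nested subscheme is a finite set of points, each carrying a punctual nested subscheme. In terms of the power structure, this says that the generating series of nested Hilbert schemes of $S$ is the $[S]$-th power of the punctual series of $\C^2$ \cite[Theorem 1]{GLM07}. Grade by total length and substitute $-\LL^{-1/2}t$ for the variable. We obtain a series $G(t)\in1+t\mathcal M[[t]]$, independent of $S$, with
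\begin{equation}\label{eq:G}
\sum_{n\ge0}\LL^{-n/2}[\Hilb^n(\omega_S)^{\C^*}](-t)^n=G(t)^{[S]}.
\end{equation}
For $S=\C^2$, the left hand side is $P(t)^{\LL^3}$ by Lemma~\ref{lem:count}, \eqref{eq:C3} and \eqref{eq:BBS}. Raising both sides to the power $\LL^{-2}$ gives $G(t)=P(t)^{\LL}$. So for every $S$ the series \eqref{eq:G} equals $P(t)^{\LL[S]}=P(t)^{[\omega_S]}$, and \eqref{eq:BBS} completes the proof.
\end{proof}

\begin{corollary}\label{cor:formula}
Let $b$ be the Picard number of $S$, so that $b=1$ for $\PP^2$ and $b=2$ for $\FF_m$. Then
\[
\sum_{n\ge0}t^n\int MF_{\Hilb^n(\omega_S),s}=\prod_{m\ge1}\prod_{k=0}^{m-1}\frac{1}{\left(1-\LL^{k-\frac m2}t^m\right)\left(1-\LL^{k+1-\frac m2}t^m\right)^{b}\left(1-\LL^{k+2-\frac m2}t^m\right)}.
\]
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with \eqref{eq:BBS} and $[\omega_S]=\LL+b\LL^2+\LL^3$.
\end{proof}

\smallskip\noindent
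{\bf Remark.} With the convention $\mathrm{Exp}(\LL^{j/2}t^m)=(1-\LL^{j/2}t^m)^{-1}$, this product is
\[
\mathrm{Exp}\left(\frac{\LL^{-1/2}(1+b\LL+\LL^2)\,t}{(1-\LL^{1/2}t)(1-\LL^{-1/2}t)}\right).
\]
For $b=1,2$ this is the formula of \cite[Corollary 5.4]{KS20}. All smooth complete toric surfaces are projective and rational, so they are covered as well.

\end{document}
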